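\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\allowdisplaybreaks[3]

\begin{document}
\title[Comparison for doubly nonlinear obstacle problems]{A short proof of the comparison principle for doubly nonlinear parabolic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of R.~Liu's theorem on $L^1$ comparison, uniqueness, and minimality for renormalized entropy solutions of doubly nonlinear parabolic obstacle problems.
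A convolution in the state variable turns the entropy inequalities into inequalities whose level is a Sobolev function of $x$.
When the level lies above the obstacle, this convolution removes the reaction measure and respects the Dirichlet condition.
The theorem then follows by doubling the time variable alone.
The proof uses no boundary charts and applies on every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

In a doubly nonlinear parabolic obstacle problem, the solution need not have a time derivative, and the reaction that keeps it above the obstacle may be a singular measure.
For both reasons, two solutions cannot be compared by simply testing the difference of their equations.

Let $D\subset\R^d$ be bounded and open, let $T>0$, and put $D_T:=D\times(0,T)$.
The problem considered here is
\begin{equation}\label{eq:problem}
\begin{aligned}
\partial_t\beta(u)&=\operatorname{div}A(\nabla u)+f(x,t,u)+\nu,\qquad u\geq\psi&&\text{in }D_T,\\
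u&=0&&\text{on }\partial D\times(0,T),\\
u(\cdot,0)&=\xi&&\text{in }D,
\end{aligned}
\end{equation}
where $\beta$ is nondecreasing, $A$ is monotone, and the nonnegative measure $\nu$ is part of the unknown.
The model case is $\beta(u)=|u|^{m-1}u$ and $A(\nabla u)=|\nabla u|^{p-2}\nabla u$ with $m>0$ and $p>1$.

Without an obstacle, weak solutions were constructed by Alt and Luckhaus \cite{AL}.
Otto \cite{Otto} proved $L^1$ contraction by applying Kru\v{z}kov's doubling method \cite{Kruzkov} to the time variable only.
Renormalized solutions were treated by Carrillo and Wittbold \cite{CW}, who double both space and time, and by Blanchard and Porretta \cite{BP}.
For a recent development of Otto's method, see \cite{AP}.

For \eqref{eq:problem}, Liu \cite{Liu} introduced renormalized entropy solutions and proved comparison, uniqueness, and minimality when the obstacle is continuous and independent of time.
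This paper gives a new, self-contained proof of that theorem.
The existence theory in \cite[Section 4]{Liu} is a separate result and is not revisited.

\subsection{Reaction measures and variable levels}

The formulation of \cite{Liu}, which builds on Du and Liu \cite{DL}, permits tests of the product form $\eta(u)\phi(x,t)$, with $\eta$ nondecreasing and $\phi\geq0$ smooth.
The reaction enters through $\int\eta(\psi)\phi\,\dd\nu$.
The function $\phi$ may reach $\partial D$ only if $\eta(0)=0$.

Otto's method needs a different test, namely $q(u-k(x))$.
Here $q$ is a smoothed Heaviside function and the level $k$ is a time slice of the other solution.
We obtain this test from the permitted ones by choosing $q$ to be a convolution.
If $\varrho$ is a mollifier supported in $(0,1)$ and $j(r):=\int_0^r\varrho$, then $q:=j*\varrho$ satisfies
\begin{equation}\label{eq:idea}
q\bigl(r-k(x)\bigr)=\int_\R j(r-c)\,\varrho\bigl(c-k(x)\bigr)\,\dd c .
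\end{equation}
For each $c$, the integrand is an entropy multiplier in $r$ times a nonnegative function of $x$, and it vanishes unless $k(x)<c<r$.
Therefore, for smooth $k$, each of these products is permitted if $k\geq0$ on $\partial D$, and each has zero reaction term if $k\geq\psi$ in $D$.
Thus one exact identity deals with both the boundary and the reaction.

\subsection{Comparison, uniqueness, and minimality}

\begin{thm}[{Liu \cite[Theorem 1.1]{Liu}}]\label{thm:intro}
Let the assumptions of Section \ref{sec:formulation} hold, and let $(u,\nu)$ be a renormalized entropy solution with data $(f,\xi)$.
Let $v$ be the function component of a second solution, or more generally a measure-free entropy supersolution, with data $(g,\tilde\xi)$.
If $f\leq g$ and $g$ is $L$-Lipschitz with respect to $\beta$, then, for almost every $t\in(0,T)$,
\begin{equation}\label{eq:main}
\int_D\bigl(\beta(u(t))-\beta(v(t))\bigr)^+\,\dd x\leq\mathrm e^{Lt}\int_D\bigl(\beta(\xi)-\beta(\tilde\xi)\bigr)^+\,\dd x .
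\end{equation}
In particular, $\beta(u)$ is unique and is minimal among supersolutions with the same data.
For strictly increasing $\beta$, the pair $(u,\nu)$ is unique and $u$ is minimal.
\end{thm}

The full statement is Theorem \ref{thm:main}, which contains \cite[Theorem 2.7 and Corollary 3.15]{Liu}.

The proof in \cite{Liu}, the only earlier one known to us, doubles space and time.
It derives an interior Kato inequality and then a second one in boundary charts, using inward kernels and separate calculations for positive and negative parts.
The remaining boundary terms are represented by Radon measures and removed in a further limit.
Strong initial traces are then proved for both solutions, and the argument is adapted once more for supersolutions.
With \eqref{eq:idea}, there is no spatial doubling and no localization in $x$, so none of the boundary constructions is needed.
A one-sided time kernel reduces the initial condition to one inequality for $v$, and solutions and supersolutions are handled together.

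Several ingredients come from earlier work.
The time doubling is Otto's \cite{Otto}, and one-sided time kernels are a standard device in doubling arguments.
Entropy inequalities with Sobolev levels go back to B\'enilan et al.\ \cite{BBGGPV}, where they serve as the definition of a solution.
Integration over the level is familiar from kinetic formulations \cite{LPT}.
The estimate of the cutoff error in Step 2 of Lemma \ref{lem:kato} and the identification of $\nu$ by constant entropies are as in \cite{Liu}.
The contribution here is the use of \eqref{eq:idea} to pass from Liu's definition to Sobolev levels, up to the boundary and with no reaction term.

Section \ref{sec:formulation} recalls the entropy formulation and states the theorem.
Section \ref{sec:comparison} contains the proof, which relies only on elementary measure theory and Sobolev approximation.

\section{Entropy formulation and main result}\label{sec:formulation}

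Fix $p\in(1,\infty)$ and let $p':=p/(p-1)$.
The finite nonnegative Radon measures on $D\times[0,T)$ form the set $\mathcal M_+$, and $\|\mu\|$ denotes the total mass of $\mu\in\mathcal M_+$.
Lebesgue measure is often omitted from integrals.

\begin{assumption}[Time nonlinearity]\label{ass:beta}
$\beta\in C(\R)$ is nondecreasing and $\beta(0)=0$.
\end{assumption}

\begin{assumption}[Diffusion]\label{ass:A}
$A\in C(\R^d;\R^d)$, and for some $a_1>0$ and all $P,Q\in\R^d$,
\[
|A(P)|\leq a_1(1+|P|^{p-1}),\qquad\bigl(A(P)-A(Q)\bigr)\cdot(P-Q)\geq0 .
\]
\end{assumption}

\begin{assumption}[Source and initial value]\label{ass:data}
The data $(f,\xi)$ consist of a Carath\'eodory function $f:D_T\times\R\to\R$ and a measurable function $\xi:D\to\R$, with $f(\cdot,\cdot,0)\in L^1(D_T)$ and $\beta(\xi)\in L^1(D)$.
For some $L_f\geq0$, almost every $(x,t)$, and all $r,r'\in\R$,
\begin{equation}\label{eq:lip}
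|f(x,t,r)-f(x,t,r')|\leq L_f|\beta(r)-\beta(r')| .
\end{equation}
\end{assumption}

\begin{assumption}[Static obstacle]\label{ass:psi}
$\psi\in C(\overline D)$ and $\psi\leq0$ on $\partial D$. We write $M:=\max_{\overline D}|\psi|$.
\end{assumption}

In \cite{Liu} it is also assumed that $D$ is a Lipschitz domain, that $A(0)=0$, and that the initial values lie above $\psi$.
These three conditions will not be needed.

Let $\mathcal T_N(r):=\max\{-N,\min\{r,N\}\}$.
Denote by $\mathcal X$ the class of measurable $w:D_T\to\R$ such that
\[
w\geq\psi\ \text{a.e.},\qquad\beta(w)\in L^\infty(0,T;L^1(D)),\qquad\mathcal T_N(w)\in L^p(0,T;W_0^{1,p}(D))\ \text{for all }N>0 .
\]
For $w\in\mathcal X$, the gradient $\nabla w$ is defined to be $\nabla\mathcal T_N(w)$ on $\{|w|<N\}$.

Let $\mathcal E$ be the set of bounded nondecreasing functions in $C^1(\R)$.
A nonnegative $\phi\in C^\infty(\overline D\times[0,T))$ that vanishes near $t=T$ is \emph{admissible} for $\eta\in\mathcal E$ if either $\eta(0)=0$, or $\phi$ is supported in $E\times[0,T)$ for a compact set $E\subset D$.
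Finally, fix cutoffs $h_l\in C_c^2(\R;[0,1])$, $l>0$, which equal $1$ on $[-l,l]$, vanish outside $(-l-1,l+1)$, and have uniformly bounded derivatives $h_l'$.

The next two notions are \cite[Definitions 2.5 and 3.14]{Liu}.

\begin{defn}[Renormalized entropy solution]\label{def:solution}
A pair $(u,\nu)\in\mathcal X\times\mathcal M_+$ is a renormalized entropy solution with data $(f,\xi)$ if, for each $K>0$, there are measures $\mu^u_{l,K}\in\mathcal M_+$, $l>M+1$, such that $\|\mu^u_{l,K}\|\to0$ as $l\to\infty$ and
\begin{equation}\label{eq:entropy}
\begin{aligned}
&-\int_{D_T}\partial_t\phi\int_\xi^u\eta(r)h_l(r)\,\dd\beta(r)+\int_{D_T}h_l(u)A(\nabla u)\cdot\nabla\bigl(\eta(u)\phi\bigr)\\
&\qquad\leq\int_{D_T}f(x,t,u)\eta(u)h_l(u)\phi+\int_{D\times[0,T)}\phi\,\dd\mu^u_{l,K}+\int_{D\times[0,T)}\eta(\psi)\phi\,\dd\nu
\end{aligned}
\end{equation}
whenever $l>M+1$, $\eta\in\mathcal E$, $|\eta|\leq K$, and $\phi$ is admissible for $\eta$.
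\end{defn}

\begin{defn}[Measure-free entropy supersolution]\label{def:super}
A function $v\in\mathcal X$ is a measure-free entropy supersolution with data $(g,\tilde\xi)$ if, for each $K>0$, there are measures $\mu^v_{l,K}\in\mathcal M_+$, $l>M+1$, such that $\|\mu^v_{l,K}\|\to0$ as $l\to\infty$ and the following holds.
Inequality \eqref{eq:entropy}, written for $(v,g,\tilde\xi,\mu^v_{l,K})$ and without its last term, is satisfied whenever $l>M+1$, $\eta\in\mathcal E$, $-K\leq\eta\leq0$, and $\phi$ is admissible for $\eta$.
\end{defn}

The last term of \eqref{eq:entropy} is nonpositive when $\eta\leq0$.
Hence the function component of every solution is a supersolution with the same data.

\begin{thm}[Comparison, uniqueness, and minimality]\label{thm:main}
Suppose that Assumptions \ref{ass:beta}, \ref{ass:A}, and \ref{ass:psi} hold, and that $(f,\xi)$ and $(g,\tilde\xi)$ satisfy Assumption \ref{ass:data}.
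Let $(u,\nu)$ be a renormalized entropy solution with data $(f,\xi)$.
\begin{enumerate}
\item[(a)] Let $v$ be a measure-free entropy supersolution with data $(g,\tilde\xi)$, for instance the function component of a solution.
Assume $f(x,t,r)\leq g(x,t,r)$ for almost every $(x,t)$ and all $r$, and let $L\geq0$ be a constant in \eqref{eq:lip} for $g$.
Then \eqref{eq:main} holds for almost every $t\in(0,T)$.
\item[(b)] Every measure-free entropy supersolution $v$ with data $(f,\xi)$ satisfies $\beta(u)\leq\beta(v)$ a.e.
If $\beta$ is strictly increasing, then $u\leq v$ a.e.
\item[(c)] Every renormalized entropy solution $(\tilde u,\tilde\nu)$ with data $(f,\xi)$ satisfies $\beta(\tilde u)=\beta(u)$ a.e.
If $\beta$ is strictly increasing, then $\tilde u=u$ a.e.\ and $\tilde\nu=\nu$.
\end{enumerate}
\end{thm}

\section{Comparison by doubling the time variable}\label{sec:comparison}

Let $u$ and $v$ be as in Theorem \ref{thm:main}(a).
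Until Subsection \ref{subsec:proof}, the number $l>M+1$ is fixed and mostly suppressed in the notation. Put
\begin{gather*}
H(r):=\int_0^rh_l\,\dd\beta,\qquad U:=\mathcal T_{l+1}(u),\qquad V:=\mathcal T_{l+1}(v),\\
a:=h_l(U)A(\nabla U),\qquad\tilde a:=h_l(V)A(\nabla V),\qquad F:=f(\cdot,\cdot,u),\qquad G:=g(\cdot,\cdot,v).
\end{gather*}
The function $H$ is bounded, nondecreasing, and uniformly continuous, with $H(U)=H(u)$ and $H(V)=H(v)$.
Moreover, $a,\tilde a\in L^{p'}(D_T)^d$, $F,G\in L^1(D_T)$, and $V\geq\psi$ a.e.

We absorb the cutoff of the sources into the defect measures by setting
\[
m:=\mu^u_{l,1}+(1-h_l(u))|F|\,\dd x\,\dd t,\qquad\tilde m:=\mu^v_{l,1}+(1-h_l(v))|G|\,\dd x\,\dd t .
\]
By dominated convergence, $\mathfrak e_l:=\|m\|+\|\tilde m\|\to0$ as $l\to\infty$.
Since $u=U$ and $\nabla u=\nabla U$ a.e.\ where $h_l(u)\neq0$, inequality \eqref{eq:entropy} with $|\eta|\leq1$ gives
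\begin{equation}\label{eq:reduced}
-\int_{D_T}\partial_t\phi\int_\xi^U\eta\,\dd H+\int_{D_T}a\cdot\nabla\bigl(\eta(U)\phi\bigr)
\leq\int_{D_T}F\eta(U)\phi+\int\phi\,\dd m+\int\eta(\psi)\phi\,\dd\nu .
\end{equation}
For $-1\leq\eta\leq0$, the same inequality holds for $(V,\tilde\xi,\tilde a,G,\tilde m)$ without the last term.

Choose $0\leq\varrho\in C_c^\infty((0,1))$ with integral one. For $\delta>0$, define
\[
\varrho_\delta(r):=\delta^{-1}\varrho(r/\delta),\qquad j_\delta(r):=\int_0^r\varrho_\delta,\qquad q_\delta:=j_\delta*\varrho_\delta .
\]
Then $q_\delta=0$ on $(-\infty,0]$, $q_\delta=1$ on $[2\delta,\infty)$, and $0\leq q_\delta'\leq\|\varrho\|_\infty/\delta$.
For $y,z\in\R$, let
\[
\B(y,z):=\bigl(H(y)-H(z)\bigr)^+,
\]
\[
\B_\delta(y,z):=\int_{-\infty}^yq_\delta(r-z)\,\dd H(r),\qquad\tB_\delta(y,z):=\int_z^\infty q_\delta(y-r)\,\dd H(r).
\]
These functions are bounded and continuous.
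Writing $\omega_H$ for the modulus of continuity of $H$, we have
\begin{equation}\label{eq:uniform}
0\leq\B-\B_\delta\leq\omega_H(2\delta),\qquad0\leq\B-\tB_\delta\leq\omega_H(2\delta).
\end{equation}

\subsection{Entropy inequalities with Sobolev levels}

\begin{lem}[Smooth levels above the obstacle]\label{lem:approx}
Let $k\in W_0^{1,p}(D)$ with $k\geq\psi$ a.e.
Then $k$ is the limit in $W^{1,p}(D)$ of functions $k_n\in C^\infty(\R^d)$ with $k_n\geq\psi$ in $D$ and $k_n\geq0$ on $\partial D$.
\end{lem}

\begin{proof}
Extend $k$ by zero, so that $k\in W^{1,p}(\R^d)$, and let $\omega_\psi$ be the modulus of continuity of $\psi$ on $\overline D$.
For $x\in D$ and almost every $y$ with $|y-x|<1/n$, we have
\[
k(y)\geq\psi(x)-\omega_\psi(1/n).
\]
For $y\in D$, this follows from $k(y)\geq\psi(y)$.
For $y\notin D$, we have $k(y)=0$, and the segment from $x$ to $y$ contains a point of $\partial D$, at which $\psi\leq0$.

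Let $w_n$ be the mollification of $k$ at scale $1/n$ plus the constant $\omega_\psi(1/n)$.
Then $w_n\geq\psi$ in $D$ and $w_n\to k$ in $W^{1,p}(D)$.
Take also $z_n\in C_c^\infty(D)$ with $z_n\to k$ in $W^{1,p}(D)$, and set
\[
k_n:=z_n+\sqrt{(w_n-z_n)^2+n^{-2}} .
\]
Since $k_n\geq\max\{w_n,z_n\}$, both inequalities hold.
Convergence follows from $|k_n-z_n|\leq|w_n-z_n|+1/n$ and $|\nabla(k_n-z_n)|\leq|\nabla(w_n-z_n)|$.
\end{proof}

\begin{lem}[Variable levels]\label{lem:levels}
Let $\delta>0$, $0\leq\varphi\in C_c^\infty([0,T))$, and $k\in W_0^{1,p}(D)$.
If $k\geq\psi$ a.e., then
\begin{equation}\label{eq:sub}
\begin{aligned}
&-\int_{D_T}\varphi'\,\B_\delta(U,k)+\int_{D_T}\varphi\,q_\delta'(U-k)\,a\cdot\nabla(U-k)\\
&\qquad\leq\varphi(0)\int_D\B_\delta(\xi,k)+\int_{D_T}\varphi\,q_\delta(U-k)F+\int\varphi\,\dd m .
\end{aligned}
\end{equation}
With no restriction on $k\in W_0^{1,p}(D)$,
\begin{equation}\label{eq:super}
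\begin{aligned}
&-\int_{D_T}\varphi'\,\tB_\delta(k,V)-\int_{D_T}\varphi\,q_\delta'(k-V)\,\tilde a\cdot\nabla(k-V)\\
&\qquad\leq\varphi(0)\int_D\tB_\delta(k,\tilde\xi)-\int_{D_T}\varphi\,q_\delta(k-V)G+\int\varphi\,\dd\tilde m .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1. Reduction to smooth levels.}
Suppose $k_n\to k$ in $W^{1,p}(D)$ and, after passing to a subsequence, almost everywhere.
By dominated convergence, $q_\delta'(U-k_n)a\to q_\delta'(U-k)a$ in $L^{p'}(D_T)^d$, so the diffusion term in \eqref{eq:sub} converges.
The other terms converge by dominated convergence as well, and the same applies to \eqref{eq:super}.
By Lemma \ref{lem:approx}, it is enough to prove \eqref{eq:sub} for $k\in C^\infty(\R^d)$ with $k\geq\psi$ in $D$ and $k\geq0$ on $\partial D$.
Likewise, it is enough to prove \eqref{eq:super} for $k\in C_c^\infty(D)$.

\medskip\noindent
\textbf{Step 2. The inequality for $u$.}
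For $c\in\R$, set
\[
\eta_c(r):=j_\delta(r-c),\qquad\phi_c(x,t):=\varrho_\delta\bigl(c-k(x)\bigr)\varphi(t).
\]
Then $\eta_c\in\mathcal E$, $0\leq\eta_c\leq1$, and $\phi_c$ is admissible for $\eta_c$.
Indeed, if $c\geq0$, then $\eta_c(0)=0$.
If $c<0$, the spatial support of $\phi_c$ lies in the compact set $\{x\in\overline D:k(x)\leq c\}$, which does not meet $\partial D$.
Furthermore, $\eta_c(\psi)\phi_c$ vanishes identically, because a nonzero value would require $k(x)<c<\psi(x)$.
Thus \eqref{eq:reduced} holds for $(\eta_c,\phi_c)$ without the reaction term.

Integrate this inequality over $c\in\R$.
Fubini's theorem applies, since $\phi_c=0$ on $\overline D\times[0,T)$ for large $|c|$, and $\eta_c$, $\phi_c$, and their first derivatives are bounded uniformly in $c$.
We have
\[
\int_\R\phi_c(x,t)\,\dd c=\varphi(t),\qquad\int_\R\eta_c(r)\phi_c(x,t)\,\dd c=q_\delta\bigl(r-k(x)\bigr)\varphi(t),
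\]
and the second identity may be differentiated in $r$, $x$, and $t$ under the integral sign.
Hence
\[
-\int_{D_T}\varphi'\int_\xi^Uq_\delta(r-k)\,\dd H(r)+\int_{D_T}\varphi\,a\cdot\nabla q_\delta(U-k)\leq\int_{D_T}\varphi\,q_\delta(U-k)F+\int\varphi\,\dd m .
\]
The inner integral equals $\B_\delta(U,k)-\B_\delta(\xi,k)$, and $\int_0^T\varphi'=-\varphi(0)$.
This is \eqref{eq:sub}.

\medskip\noindent
\textbf{Step 3. The inequality for $v$.}
For $k\in C_c^\infty(D)$, take instead
\[
\eta_c(r):=-j_\delta(c-r),\qquad\phi_c(x,t):=\varrho_\delta\bigl(k(x)-c\bigr)\varphi(t).
\]
Now $\eta_c\in\mathcal E$ and $-1\leq\eta_c\leq0$.
If $c\leq0$, then $\eta_c(0)=0$; if $c>0$, then $\phi_c$ is supported in $\operatorname{supp}k\times[0,T)$.
So $\phi_c$ is admissible for $\eta_c$.
Integrating the version of \eqref{eq:reduced} for $V$ over $c$ gives \eqref{eq:super}, because
\[
\int_\R\eta_c(r)\phi_c\,\dd c=-q_\delta(k-r)\varphi,\qquad-\int_{\tilde\xi}^Vq_\delta(k-r)\,\dd H(r)=\tB_\delta(k,V)-\tB_\delta(k,\tilde\xi).\qedhere
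\]
\end{proof}

\subsection{A one-sided initial trace}

\begin{lem}[Initial value of the supersolution]\label{lem:trace}
We have
\[
\limsup_{\theta\downarrow0}\int_{D_T}\varrho_\theta(t)\,\B(\xi,V)\leq\int_D\B(\xi,\tilde\xi)+\mathfrak e_l .
\]
\end{lem}

\begin{proof}
Fix $k\in C_c^\infty(D)$ and $\delta>0$.
For $\theta<T$, use \eqref{eq:super} with $\varphi=1-j_\theta$, so that $\varphi(0)=1$ and $\varphi'=-\varrho_\theta$.
The diffusion and source terms are bounded by the integral of a fixed $L^1(D_T)$ function over $D\times(0,\theta)$, and so they vanish as $\theta\downarrow0$.
Letting $\delta\downarrow0$ afterwards and using \eqref{eq:uniform}, we get
\[
\limsup_{\theta\downarrow0}\int_{D_T}\varrho_\theta(t)\,\B(k,V)\leq\int_D\B(k,\tilde\xi)+\mathfrak e_l .
\]
Replacing $k$ by $\xi$ changes each side by at most $\|H(k)-H(\xi)\|_{L^1(D)}$.
This norm can be made arbitrarily small, since $H$ is bounded and continuous and $\xi$ is an almost everywhere limit of functions in $C_c^\infty(D)$.
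\end{proof}

\subsection{The global Kato inequality}

Set
\[
Y(t):=\int_D\bigl(\beta(u(t))-\beta(v(t))\bigr)^+\,\dd x,\qquad Y_0:=\int_D\bigl(\beta(\xi)-\beta(\tilde\xi)\bigr)^+\,\dd x .
\]
Since $0\leq h_l\leq1$, we have $\B(y,z)\leq(\beta(y)-\beta(z))^+$ for all $y,z\in\R$.

\begin{lem}[Truncated Kato inequality]\label{lem:kato}
For every $\zeta\in C_c^\infty([0,T))$ with $0\leq\zeta\leq1$,
\begin{equation}\label{eq:kato}
-\int_{D_T}\zeta'\,\B(u,v)\leq\zeta(0)Y_0+L\int_0^T\zeta Y\,\dd t+2\mathfrak e_l .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1. Doubling the time variable.}
Take $\theta>0$ so small that $\zeta=0$ on $[T-2\theta,T)$, and put
\[
\Lambda(s,t):=\zeta(s)\varrho_\theta(t-s),\qquad s,t\in[0,T).
\]
Then $\Lambda(s,0)=0$, $\int_0^T\Lambda\,\dd t=\zeta(s)\leq1$, and $\int_0^T\Lambda\,\dd s\leq1$.
Unless arguments are shown, $U,a,F$ are evaluated at $(x,s)$ and $V,\tilde a,G$ at $(x,t)$.
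Unmarked integrals in this proof are over $(x,s,t)\in D\times(0,T)^2$.

For almost every $t$, the slice $V(\cdot,t)$ belongs to $W_0^{1,p}(D)$ and lies above $\psi$.
Apply \eqref{eq:sub} with $k=V(\cdot,t)$ and $\varphi=\Lambda(\cdot,t)$, and integrate in $t$.
For almost every $s$, apply \eqref{eq:super} with $k=U(\cdot,s)$ and $\varphi=\Lambda(s,\cdot)$, and integrate in $s$.
The sum is
\begin{equation}\label{eq:doubled}
-\int\Bigl[\partial_s\Lambda\,\B_\delta(U,V)+\partial_t\Lambda\,\tB_\delta(U,V)\Bigr]+I_\delta
\leq\zeta(0)\int_{D_T}\varrho_\theta(t)\,\B_\delta(\xi,V)+S_\delta+\mathfrak e_l,
\end{equation}
where
\[
I_\delta:=\int\Lambda\,q_\delta'(U-V)\,(a-\tilde a)\cdot\nabla(U-V),\qquad S_\delta:=\int\Lambda\,q_\delta(U-V)\,(F-G).
\]

\medskip\noindent
\textbf{Step 2. Diffusion term.}
Write
\[
a-\tilde a=h_l(U)\bigl(A(\nabla U)-A(\nabla V)\bigr)+\bigl(h_l(U)-h_l(V)\bigr)A(\nabla V).
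\]
By monotonicity, the first summand contributes a nonnegative amount to $I_\delta$.
For the second,
\[
q_\delta'(U-V)\,|h_l(U)-h_l(V)|\leq2\|\varrho\|_\infty\|h_l'\|_\infty\one_{\{0<U-V<2\delta\}} .
\]
The indicator tends to zero pointwise as $\delta\downarrow0$, and $\Lambda|A(\nabla V)||\nabla(U-V)|$ is integrable by H\"older's inequality.
Therefore $\liminf_{\delta\downarrow0}I_\delta\geq0$.

\medskip\noindent
\textbf{Step 3. Source term.}
Where $q_\delta(U-V)>0$, we have $u(x,s)>v(x,t)$, and hence
\[
\beta(v(s))-\beta(u(s))\leq\beta(v(s))-\beta(v(t)).
\]
On this set, $f\leq g$ and \eqref{eq:lip} give
\begin{align*}
F(s)-G(t)&\leq L\,|\beta(u(s))-\beta(v(s))|+|G(s)-G(t)|\\
&\leq L\bigl(\beta(u(s))-\beta(v(s))\bigr)^++R,
\end{align*}
with $R:=L\,|\beta(v(s))-\beta(v(t))|+|G(s)-G(t)|$.
The last bound is nonnegative everywhere, and $0\leq q_\delta\leq1$. Thus
\[
S_\delta\leq L\int_0^T\zeta Y\,\dd s+\int\Lambda R .
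\]

\medskip\noindent
\textbf{Step 4. Passage to the limit.}
Let $\delta\downarrow0$ in \eqref{eq:doubled} with $\theta$ fixed.
By \eqref{eq:uniform} and the identity $(\partial_s+\partial_t)\Lambda=\zeta'(s)\varrho_\theta(t-s)$,
\[
-\int\zeta'(s)\varrho_\theta(t-s)\,\B(U,V)\leq\zeta(0)\int_{D_T}\varrho_\theta(t)\,\B(\xi,V)+L\int_0^T\zeta Y\,\dd s+\int\Lambda R+\mathfrak e_l .
\]
Now let $\theta\downarrow0$.
Since $\beta(v)$, $H(v)$, and $G$ belong to $L^1(D_T)$, continuity of translations in $L^1$ shows that $\int\Lambda R\to0$ and that the left-hand side tends to $-\int_{D_T}\zeta'\,\B(u,v)$.
By Lemma \ref{lem:trace}, the upper limit of the first term on the right is at most $\zeta(0)Y_0+\mathfrak e_l$.
This proves \eqref{eq:kato}.
\end{proof}

\subsection{Proof of comparison, minimality, and uniqueness}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $l\to\infty$ in \eqref{eq:kato}.
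Since $H=\beta$ on $[-l,l]$, the function $\B(u,v)$ converges pointwise to $(\beta(u)-\beta(v))^+$, which also dominates it.
As $\mathfrak e_l\to0$, we obtain
\[
-\int_0^T(\zeta'+L\zeta)\,Y\,\dd t\leq\zeta(0)Y_0 .
\]
Given $0\leq\gamma\in C_c^\infty((0,T))$ with integral one, choose $\zeta(t):=\mathrm e^{-Lt}\int_t^T\gamma$.
Then
\[
\int_0^T\gamma(t)\,\mathrm e^{-Lt}Y(t)\,\dd t\leq Y_0 .
\]
Since $\gamma$ is arbitrary, $Y(t)\leq\mathrm e^{Lt}Y_0$ for almost every $t$, which is \eqref{eq:main}.

(b) Apply (a) with $(g,\tilde\xi)=(f,\xi)$, so that $Y_0=0$.

(c) Both $u$ and $\tilde u$ are supersolutions, so (b) applies in both directions and gives $\beta(u)=\beta(\tilde u)$ a.e.
If $\beta$ is strictly increasing, then $u=\tilde u$ a.e.
For $0\leq\phi\in C_c^\infty(D\times[0,T))$, add \eqref{eq:entropy} for $(u,\nu)$ with $\eta\equiv-1$ to \eqref{eq:entropy} for $(\tilde u,\tilde\nu)$ with $\eta\equiv1$.
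The time, diffusion, and source terms cancel, leaving
\[
\int\phi\,\dd\nu-\int\phi\,\dd\tilde\nu\leq\|\phi\|_\infty\bigl(\|\mu^u_{l,1}\|+\|\mu^{\tilde u}_{l,1}\|\bigr).
\]
Let $l\to\infty$ and then exchange the two solutions.
This yields $\int\phi\,\dd\nu=\int\phi\,\dd\tilde\nu$ for all such $\phi$, and hence $\nu=\tilde\nu$.
\end{proof}

\begin{rem}[Space-dependent diffusion]
Monotonicity is used only in Step 2 of Lemma \ref{lem:kato}, where both gradients are taken at the same point $x$.
The proof therefore applies unchanged to a Carath\'eodory field $A(x,\nabla u)$ that satisfies the inequalities of Assumption \ref{ass:A} for almost every $x$, with $a_1$ independent of $x$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL}
H.~W. Alt and S.~Luckhaus.
Quasilinear elliptic-parabolic differential equations.
\emph{Math. Z.}, 183:311--341, 1983.

\bibitem{AP}
R.~Anttila and M.~Parviainen.
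Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values.
arXiv:2610.37835, 2026.

\bibitem{BBGGPV}
P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, and J.~L. V\'azquez.
An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 22:241--273, 1995.

\bibitem{BP}
D.~Blanchard and A.~Porretta.
Stefan problems with nonlinear diffusion and convection.
\emph{J. Differential Equations}, 210:383--428, 2005.

\bibitem{CW}
J.~Carrillo and P.~Wittbold.
Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems.
\emph{J. Differential Equations}, 156:93--121, 1999.

\bibitem{DL}
K.~Du and R.~Liu.
Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations: an entropy formulation.
arXiv:2404.02547, 2024.

\bibitem{Kruzkov}
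S.~N. Kru\v{z}kov.
First order quasilinear equations in several independent variables.
\emph{Math. USSR-Sb.}, 10:217--243, 1970.

\bibitem{LPT}
P.-L. Lions, B.~Perthame, and E.~Tadmor.
A kinetic formulation of multidimensional scalar conservation laws and related equations.
\emph{J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem{Liu}
R.~Liu.
An entropy approach to doubly nonlinear parabolic obstacle problems.
arXiv:2608.10666, 2026.

\bibitem{Otto}
F.~Otto.
$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations.
\emph{J. Differential Equations}, 131:20--38, 1996.

\end{thebibliography}
\end{document}
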